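\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title{Convex rank one subsets of symmetric spaces}
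\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a symmetric space of non-compact type. We study which sets of pairwise antipodal ideal points occur as the ideal boundary of a closed convex subset of $M$, a question answered by A.~Balser for Euclidean buildings of type $A_2$. Besides the known holonomy obstruction we find a second one: the leading term of the unipotent element relating any three of the points must belong to an $\fsl_2$-triple of prescribed type. Conversely, a finite set for which both obstructions vanish bounds a convex subset, provided these triples have compact centralizers. This solves the problem for finite sets of regular points in every symmetric space with no factor of type $A_{2k}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a Riemannian symmetric space of non-compact type, let $G$ be the identity component of its isometry group, and let $\fg$ be the Lie algebra of $G$. Two points of the ideal boundary $\bd M$ are \emph{antipodal} if they are joined by a geodesic line. A closed convex subset $Y\subseteq M$ has \emph{rank one} if the points of $\bd Y$ are pairwise antipodal. For instance, every Gromov hyperbolic closed convex subset has rank one.

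In pinched negative curvature, every closed subset of the ideal boundary bounds a convex set, by a theorem of Anderson~\cite{anderson}. In higher rank, convex sets are far more constrained. Kleiner and Leeb~\cite{kl} and Quint~\cite{quint} proved that a Zariski dense convex cocompact subgroup of a simple group of higher rank is a lattice. The proof in~\cite{kl} goes through the ideal boundary of the convex set, and it leads to a question that involves no group:

\begin{quote}
\emph{Which sets $A$ of pairwise antipodal ideal points are of the form $\bd Y$, with $Y$ closed and convex?}
\end{quote}

One or two points always are. For larger sets, Leeb's holonomy~\cite{leeb,kl} gives the following necessary condition.
\begin{itemize}
\item[(H)] There are lines $\ell_{ab}=\ell_{ba}$, joining the distinct points $a,b\in A$, such that $\ell_{ab}$ and $\ell_{ac}$ are always \emph{strongly asymptotic} at $a$, i.e.\ their distance tends to $0$ there.
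\end{itemize}
Balser~\cite{balser} answered the question for Euclidean buildings of type $A_2$, where the holonomy condition is essentially sufficient. We know of no earlier answer for symmetric spaces of higher rank.

In this paper we show that symmetric spaces carry a second obstruction. Let $a,b,c\in A$ be distinct. The translations along the lines from $b$ to $a$ form a one-parameter subgroup $e^{tH}$, and $\ad H$ defines a grading $\fg=\bigoplus_\mu\fg_\mu$. There is a unique $X\in\bigoplus_{\mu>0}\fg_\mu$ with $c=e^Xb$. We call its non-zero component $n\in\fg_\lambda$ of lowest degree the \emph{leading term} of $(a,b,c)$. Consider the following conditions, imposed on all such triples.
\begin{itemize}
\item[(L)] The pair $(n,2H/\lambda)$ extends to an $\fsl_2$-triple $(n,2H/\lambda,n^-)$.
\item[(C)] The centralizer of $\{n,H\}$ in $G$ is compact.
\end{itemize}
We prove the following theorem.

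\begin{thm}[Theorem~\ref{T:main}]\label{T':main}
Let $A\subseteq\bd M$ be a set of at least three pairwise antipodal points.
\begin{itemize}
\item[(i)] If $A$ is the ideal boundary of a closed convex set, then (H) and (L) hold.
\item[(ii)] If $A$ is finite and (H), (L) and (C) hold, then $A$ is the ideal boundary of a closed convex set.
\item[(iii)] Suppose that $A$ is finite and consists of regular points, and that the restricted root system of $M$ has no component of type $A_{2k}$, $k\geq1$. Then $A$ is the ideal boundary of a closed convex set if and only if (H) and (L) hold.
\end{itemize}
\end{thm}

Here, a point is \emph{regular} if it lies in the interior of a Weyl chamber. By (i), the ideal points of all rank one convex sets with at least three ends fall into finitely many $G$-orbits. Condition (H) alone is not sufficient, even for three points in $\bd(\HH^2\times\HH^2)$; see Example~\ref{E:product}.

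When $M=\SL_d(\RR)/\SO_d$ with $d$ even, a regular point is a full flag with weights, and (iii) takes the following form (Corollary~\ref{C:split} and Example~\ref{E:SL}). A finite set of at least three pairwise antipodal weighted flags bounds a convex set if and only if
\begin{itemize}
\item the weights are proportional to $(d-1,d-3,\dots,1-d)$;
\item for distinct $a,b,c$, the unipotent matrix fixing $a$ and taking $b$ to $c$ has a single Jordan block;
\item one can choose Pl\"ucker vectors $a^{(i)}\in\Lambda^i\RR^d$ for the flags, and numbers $s_{ab}>0$, such that $|a^{(i)}\wedge b^{(d-i)}|=s_{ab}^{\,i(d-i)}$ for all $a\neq b$ and $0<i<d$.
\end{itemize}

The theorem does not decide every case. For infinite sets, and for finite sets which satisfy (H) and (L) but not (C), we prove no general existence result. The latter can occur only for singular points or in the presence of a factor of type $A_{2k}$.

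Both directions rest on the parabolic subgroup defined by $H$ and on the projection of $M$ to the symmetric space of its Levi factor. Far out towards $a$, a geodesic segment from a line ending at $b$ to a line ending at $c$ projects to a short loop. The loop bends in the direction in which the norm of $n$ decreases. A rank one convex set has compact projection, so this norm must have a critical point, and that is condition (L). Under (C) the norm is proper, and far from the centre the loops bend strictly inwards. We use this margin to merge convex tubes around the lines $\ell_{ab}$ at each end. We then attach large neighbourhoods of the tubes to a large ball, in the spirit of~\cite{anderson}.

Section~\ref{S:pre} fixes coordinates and collects what we need on geodesics and $\fsl_2$-triples. Section~\ref{S:nec} establishes the two obstructions. Section~\ref{S:suff} contains the construction of convex sets, and ends with the proof of Theorem~\ref{T':main}.

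\section{Preliminaries}\label{S:pre}

\subsection{Notation and conventions}

We refer to~\cite{bh} for non-positive curvature and to~\cite[Ch.~2]{eberlein} for symmetric spaces. The metric of $M$ comes from an invariant form $(\cdot,\cdot)$ on $\fg$, a positive multiple of the Killing form on each simple factor. For $x\in M$ we denote by $\theta_x$ the Cartan involution and by $\fp_x\cong T_xM$ its $(-1)$-eigenspace. We put
\[\langle W,W'\rangle_x=-\tfrac12(W,\theta_xW'),\qquad \|W\|_x^2=\langle W,W\rangle_x .\]

We write $\beta_\eta$ for a Busemann function centred at $\eta\in\bd M$. It is convex and real analytic, with gradient of length one. Dots denote derivatives along a geodesic. We use the standard fact that a closed, connected, locally convex subset of $M$ is convex (see e.g.~\cite{bw}).

\subsection{Horospherical coordinates}\label{S:coord}

Let $a,b$ be antipodal, and let $P=P_{ab}$ be the union of the lines joining them. There is a unique $H\in\fg$ such that these lines, with unit speed and oriented towards $a$, are the curves $t\mapsto e^{tH}x$ with $x\in P$. We have $P=\{x\mid H\in\fp_x\}$. Fix $o\in P$. Then $P=\RR\times M_0$, where $M_0$ is the totally geodesic cross-section through $o$.

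Put $D=\ad H$, $\fu=\bigoplus_{\mu>0}\fg_\mu$ and $U=\exp\fu$. The group $U$ fixes $a$ and acts simply transitively on its antipodes. Every $x\in M$ can be written uniquely, and smoothly, as
\[x=u\,e^{tH}v,\qquad u\in U,\quad t\in\RR,\quad v\in M_0 .\]
The lines to $a$ are obtained by fixing $u$ and $v$. Two of them are strongly asymptotic exactly when they have the same $v$. The sets $\{t\geq T\}$ are the horoballs centred at $a$.

We put $|\cdot|=\|\cdot\|_o$ on $\fu$ and, along a curve,
\[q=d(o,v)^2,\qquad w=e^{-tD}\log u,\qquad \omega=e^{-tD}(u^{-1}\dot u),\qquad E=|\dot v|^2+|\omega|^2+\|\omega\|_v^2 .\]
The squared speed of the curve is $\dot t^2+|\dot v|^2+\|\omega\|_v^2$. The spaces $\fg_\mu$ are orthogonal for each $\langle\cdot,\cdot\rangle_v$. The action of $U$ preserves $t$, $v$ and $\omega$, and the action of $e^{\RR H}$ preserves $v$, $w$ and $\omega$.

We will work on regions where $q\leq\rho^2$. The constants in $O_\rho(\cdot)$ may depend on $\rho$, and those in $O(\cdot)$ may not.

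\begin{lem}\label{L:geo}
Along a geodesic, at points where $q\leq\rho^2$ and $|w|\leq1$, we have
\begin{gather}
\ddot t=O(E),\qquad \nabla_{\dot v}\dot v=\tfrac12\grad_v\|\omega\|^2_v,\qquad \dot\omega=\dot tD\omega+O_\rho(E),\label{E:geo}\\
\dot w=J(w)\omega-\dot tDw,\qquad \ddot w=\dot t^2D^2w+O_\rho\big(E+|\dot t|\,|w|\,|\omega|\big),\label{E:w}\\
\ddot q\geq 2|\dot v|^2+\|\omega\|_v^2-|\omega|^2.\label{E:q}
\end{gather}
Here $J(w)=\ad w/(1-e^{-\ad w})=1+O(|w|)$, and the gradient is taken on $M_0$ with $\omega$ fixed.
\end{lem}

\begin{proof}
The Euler--Lagrange equations of the energy in $t$ and in $v$ are $\ddot t=-\langle D\omega,\omega\rangle_v$ and the second formula of~\eqref{E:geo}. The equation in $u$ says that, for all $W\in\fu$,
\[\langle\omega,e^{-tD}W\rangle_v^{\displaystyle\cdot}=\langle\omega,[\omega,e^{-tD}W]\rangle_v .\]
Expanding the left side gives $\dot\omega=\dot tD\omega+O_\rho(|\omega|^2+|\omega||\dot v|)$.

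The formula for $\dot w$ is the formula for the derivative of the logarithm. Differentiating it, we find
\[\ddot w=\dot t^2D^2w+\dot t\,(JD-DJ)\omega+O(|\dot w||\omega|)+O_\rho(E),\]
which gives~\eqref{E:w} since $JD-DJ=O(|w|)$.

Finally, the Hessian of $q$ on $M_0$ is at least $2$. Hence $\ddot q\geq2|\dot v|^2+F'(1)$, where $F(s)=\|\omega\|^2_{v(s)}$ and $v(s)$, $0\leq s\leq1$, is the geodesic from $o$ to $v$. The function $F$ is a non-negative combination of exponentials, hence convex. So $F'(1)\geq F(1)-F(0)$.
\end{proof}

\subsection{Norms and $\fsl_2$-triples}

We keep the notation of \S\ref{S:coord}. The first two parts of the next lemma are standard in the theory of minimal vectors~\cite{kn,rs}.

\begin{lem}\label{L:sl2}
Let $0\neq n\in\fg_\lambda$ with $\lambda>0$, and put $h=2H/\lambda$.
\begin{itemize}
\item[(i)] The function $v\mapsto\|n\|_v^2$ has a critical point on $M_0$ if and only if $(n,h)$ extends to an $\fsl_2$-triple $(n,h,n^-)$.
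\item[(ii)] If the triple exists and the centralizer of $\{n,H\}$ is compact, then this function is proper.
\item[(iii)] If the triple exists, $a$ is regular, and the restricted root system has no component of type $A_{2k}$, then the centralizer is compact.
\end{itemize}
\end{lem}

\begin{proof}
(i) The derivative at $v$ in the direction $V\in\fp_v\cap\fg_0$ is $(V,[n,\theta_vn])$, and $[n,\theta_vn]$ lies in $\fp_v\cap\fg_0$. So $v$ is critical on $M_0$ if and only if $[n,\theta_vn]\in\RR H$. Since $(H,[n,\theta_vn])=\lambda(n,\theta_vn)\neq0$, a multiple of $\theta_vn$ then completes the triple.

Conversely, by Mostow's theorem~\cite{mostow}, every Cartan involution of a semisimple subalgebra extends to one of $\fg$. Given the triple, there is thus $x\in M$ with $\theta_xh=-h$ and $\theta_xn=-n^-$. Then $x=e^{tH}v\in P$, and $v$ is critical.

(ii) The function is convex, so it is minimal at a critical point $v$. If it is not proper, it is constant on a ray $e^{sV}v$ in $M_0$. Decomposing $n$ into eigenvectors of $\ad V$, we get $[V,n]=0$. So the unbounded group $e^{\RR V}$ centralizes $n$ and $H$.

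(iii) Let $v$ be critical. As $n^-$ is determined by $(n,h)$, the centralizer is that of the whole triple. It is therefore $\theta_v$-stable, and it has finitely many components. If it is not compact, its Lie algebra contains some $V\neq0$ in $\fa=\fp_v\cap\fg_0$. This is a maximal abelian subspace of $\fp_v$, because $a$ is regular. We order the restricted roots by $h$, so that the simple roots take positive integer values on $h$.

The element $\exp\frac\pi2(n-n^-)$ sends $h$ to $-h$ and fixes $V$. It therefore acts on $\fa$ as the longest element of the Weyl group. So the opposition involution $\alpha\mapsto\alpha^*$ satisfies $\alpha^*(V)=-\alpha(V)$. Choose a component of the Dynkin diagram in which the set $\Delta$ of simple roots not vanishing on $V$ is non-empty. Then $*$ preserves $\Delta$ and fixes none of its elements.

We claim that $\Delta$ is connected. Let $\alpha\neq\alpha'$ in $\Delta$ be joined by a path with no interior vertex in $\Delta$, and let $\gamma$ be the sum of the vertices of this path, which is a root. Suppose that $\gamma(h)>2$. The map $\ad n^-$ is injective on vectors of positive weight. So some root $\gamma'$ with $\gamma'(h)=2$ and $\gamma'(V)=0$ has the property that $\gamma-\gamma'$ is a positive root. Roots have connected support, hence $\gamma'$ involves exactly one of $\alpha,\alpha'$. This contradicts $\gamma'(V)=0$. Thus $\gamma(h)\leq2$, so $\alpha$ and $\alpha'$ are adjacent, and the claim follows.

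An involution of a finite tree without fixed vertex inverts an edge. The opposition involution does so only in type $A_{2k}$.
\end{proof}

\section{The two obstructions}\label{S:nec}

In this section $Y$ is a closed convex set, and $A=\bd Y$ consists of at least three pairwise antipodal points.

\subsection{Holonomy}

The following argument is due to Leeb and Kleiner--Leeb~\cite{leeb,kl}.

\begin{lem}\label{L:hol}
Let $a\neq b$ in $A$ and put $Y_0=Y\cap M_0$. Then $Y_0$ is non-empty, compact and convex, $Y\cap P=\RR\times Y_0$, and the coordinate $v$ maps $Y$ into $Y_0$. Moreover, (H) holds.
\end{lem}

\begin{proof}
Let $ue^{t_0H}v\in Y$. For $t\geq t_0$ the point $y_t=ue^{tH}v$ lies in $Y$, and so does the ray from $y_t$ to $b$. The ray from $e^{tH}v$ to $b$ stays within distance $d(y_t,e^{tH}v)$ of it, and this distance tends to $0$ as $t\to\infty$. Hence $e^{\RR H}v\subseteq Y$. If $Y_0$ were unbounded, $A$ would contain a point at Tits angle $\pi/2$ from $a$, which is not the case.

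Let $\ell_{ab}$ be the line of $P$ through the circumcentre of $Y_0$. Let $c=ub\in A$ with $u\in U$. Applying the preceding paragraph to $(a,b)$ and to $(a,c)$, we get $u(Y\cap P_{ab})=Y\cap P_{ac}$. Thus $\ell_{ac}=u\ell_{ab}$, which is strongly asymptotic to $\ell_{ab}$ at $a$.
\end{proof}

\subsection{Leading terms}

\begin{propo}\label{P:L}
The set $A$ satisfies (L).
\end{propo}

\begin{proof}
Let $a$, $b$ and $c=ub$ be distinct points of $A$, with leading term $n\in\fg_\lambda$. Let $v_0$ minimize $\|n\|_v^2$ on the compact set $Y_0$, and let $\Gamma$ be the gradient of this function on $M_0$ at $v_0$. By Lemma~\ref{L:sl2} (i), it suffices to show that $\Gamma=0$.

By Lemma~\ref{L:hol}, the points $e^{TH}v_0$ and $ue^{TH}v_0$ lie in $Y$ for all $T$. So $v$ takes values in $Y_0$ on the segment joining them. Translate this segment by $e^{-TH}$, which does not change $v$, and put $\eps=e^{-\lambda T}$. We obtain a geodesic, parametrized by $[0,1]$, from $v_0$ to $\exp(\eps n+o(\eps))v_0$ as $T\to\infty$.

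Its speed is $O(\eps)$. By~\eqref{E:geo} and~\eqref{E:w}, both $\dot\omega$ and $\dot w-\omega$ are $O(\eps^2)$. Since $w$ goes from $0$ to $\eps n+o(\eps)$, we get $\omega=\eps n+o(\eps)$ throughout. In normal coordinates on $M_0$ centred at $v_0$, equation~\eqref{E:geo} now reads
\[\ddot v=\tfrac12\eps^2\Gamma+o(\eps^2),\qquad v(0)=v(1)=0 .\]
Hence $v(\frac12)=-\frac1{16}\eps^2\Gamma+o(\eps^2)$. This point lies in $Y_0$, so the minimality of $v_0$ forces $\Gamma=0$.
\end{proof}

There are only finitely many conjugacy classes of $\fsl_2$-triples in $\fg$. Hence $A$ lies in a finite union of $G$-orbits which depends only on $M$.

\section{Convex sets with prescribed boundary}\label{S:suff}

Until the statement of Theorem~\ref{T:main}, we assume the following.

\begin{hyp}\label{H:A}
The set $A$ is finite, consists of at least three pairwise antipodal points, and satisfies (H), (L) and (C). Lines $\ell_{ab}$ as in (H) are fixed.
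\end{hyp}

\subsection{A convex function at each end}\label{S:end}

Fix $a\in A$ and $b_0\in A'=A\setminus\{a\}$. We use the coordinates of \S\ref{S:coord} for $(a,b_0)$, with $o\in\ell_{ab_0}$. For $b\in A'$ let $u_b\in U$ take $b_0$ to $b$. By (H) we have $\ell_{ab}=u_b\ell_{ab_0}$. So replacing $(b_0,o)$ by $(b,u_bo)$ does not change $t$, $q$ or $E$. Put
\[w_b=e^{-tD}\log(u_b^{-1}u),\qquad \Psi_b=3|w_b|^2 .\]
The function $\Psi_b$ vanishes exactly on $P_{ab}$, and~\eqref{E:w} holds for $w_b$.

For $b\neq c$ in $A'$, let $n_{bc}$ be the lowest non-zero component of $\log(u_b^{-1}u_c)$. We call its degree the \emph{degree} of the pair $(b,c)$. By Lemma~\ref{L:sl2} (ii), the function
\[m(v)=\min_{b\neq c}\|n_{bc}\|_v\]
is proper on $M_0$.

\begin{defn}
A smooth function $\Psi\geq0$ is \emph{good} at a point, with constants $c_1,C_1>0$, if along every geodesic through this point
\begin{equation}\label{E:good}
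\ddot q+\ddot\Psi\geq c_1\big(E+\Psi\dot t^2\big),\qquad |\dot\Psi|\leq C_1\big(\Psi|\dot t|+\sqrt{\Psi E}\big).
\end{equation}
\end{defn}

\begin{lem}\label{L:one}
For every $\rho$ there is $\delta>0$ such that $\Psi_b$ is good wherever $q\leq\rho^2$ and $|w_b|\leq\delta$. The constants do not depend on $\rho$.
\end{lem}

\begin{proof}
Write $w=w_b$. The bound on $\dot\Psi_b$ follows from~\eqref{E:w}, and so does
\[\ddot\Psi_b=6|\omega-\dot tDw|^2+6\dot t^2|Dw|^2+O_\rho(|w|)\big(E+|w|^2\dot t^2\big).\]
The first two terms add up to $|2\omega-3\dot tDw|^2+2|\omega|^2+3\dot t^2|Dw|^2$. Adding~\eqref{E:q}, we get
\[\ddot q+\ddot\Psi_b\geq E+3\dot t^2|Dw|^2-O_\rho(|w|)\big(E+|w|^2\dot t^2\big).\]
As $D$ is invertible on $\fu$, the lemma follows.
\end{proof}

We now construct a good function which vanishes on several of the $P_{ab}$ at once. We say that a statement holds \emph{near $a$} if for every $\rho$ there are $T$ and $\delta>0$ such that it holds wherever $q\leq\rho^2$, $t\geq T$ and $|w|\leq\delta$. For $I\subseteq A'$ with at least two elements, put $\eps_I=e^{-\lambda t}$, where $\lambda$ is the least degree of a pair in $I$. If $I$ has one element, put $\eps_I=0$.

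\begin{propo}\label{P:end}
For every non-empty $I\subseteq A'$ there are a smooth function $\Psi_I\geq0$, a point $b\in I$ and constants $N,Q,C$ such that the following hold near $a$.
\begin{itemize}
\item[(i)] $\Psi_I=\Psi_b$ where $|w_b|\geq2N\eps_I$, and $\Psi_I\leq C\eps_I^2$ elsewhere.
\item[(ii)] Where $m(v)\geq Q$, the function $\Psi_I$ is good, it is at most $C\Psi_c$ for each $c\in I$, and it vanishes only on $\bigcup_{c\in I}P_{ac}$.
\end{itemize}
None of the constants, including those in~\eqref{E:good}, depends on $\rho$.
\end{propo}

\begin{proof}
We argue by induction on $|I|$, starting from Lemma~\ref{L:one}. Let $|I|\geq2$ and $\eps=\eps_I=e^{-\lambda t}$. Being equal or forming a pair of degree greater than $\lambda$ is an equivalence relation on $I$. Let $I_1,\dots,I_k$ be its classes, so that $k\geq2$. Write $\Psi_j$ for $\Psi_{I_j}$, and $b_j\in I_j$ for the point in (i).

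Put $b=b_1$. After a translation by $U$ we may assume that $u_b=1$, so $w_b=w$. For $c\in I_j$, the element $\log u_c$ has no component of degree below $\lambda$, and its component $n_j\in\fg_\lambda$ depends only on $j$. Near $a$ we have
\begin{equation}\label{E:close}
\|n_j-n_l\|_v\geq m(v)\quad(j\neq l),\qquad w_c-w=O(\eps)\quad(c\in I).
\end{equation}
We will choose $N$ large, and then $Q\geq N$ large. In particular, $Q$ exceeds the corresponding constants for the $I_j$.

\textit{Step 1: a partition of unity.} Let $z=\eps^{-1}w_\lambda$ be the component of $\log u$ in $\fg_\lambda$. By Lemma~\ref{L:geo},
\[\eps\dot z=(J(w)\omega)_\lambda,\qquad \eps\ddot z=2\lambda\dot t\,\omega_\lambda+O_\rho\big(E+|\dot t||w||\omega|\big).\]
Choose a smooth $\varphi\colon[0,\infty)\to[0,\pi/2]$ which is $0$ near $0$ and $\pi/2$ on $[1/9,\infty)$. Put $\varphi_j=\varphi(\|z-n_j\|_v^2/Q^2)$, and
\[\zeta_j=\cos\varphi_j\quad(j\geq2),\qquad \zeta_1=\prod_{j\geq2}\sin\varphi_j,\qquad \Psi'=\sum_j\zeta_j^2\Psi_j .\]
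Around any point with $m(v)\geq Q$, at most one $\varphi_j$ differs from $\pi/2$, by~\eqref{E:close}. So $\sum_j\zeta_j^2=1$ there, and $\zeta_j=1$ when $z$ is close to $n_j$. In Steps 1 and 2 we work at such points.

The first and second derivatives of $\zeta_j$ in $z$, measured by $\|\cdot\|_v$, are $O(1/Q)$ and $O(1/Q^2)$. The derivatives involving $v$ are bounded in terms of $\rho$ and $Q$. Hence, near $a$,
\begin{equation}\label{E:zeta}
\dot\zeta_j=O\Big(\frac{\sqrt E}{Q\eps}\Big),\qquad \ddot\zeta_j=O\Big(\frac{E}{Q^2\eps^2}+\frac{|\dot t|\sqrt E}{Q\eps}\Big).
\end{equation}
Indeed, each term whose constant depends on $\rho$ carries an extra factor $\eps$ or $|w|$. It is absorbed by increasing $T$ and decreasing $\delta$.

Suppose that $|w|\leq2N\eps$. By (i) for $I_j$ and~\eqref{E:close}, we have $\Psi_j\leq C_N\eps^2$, where $C_N$ denotes constants independent of $Q$ and $\rho$. Combining this with~\eqref{E:good} and~\eqref{E:zeta}, we obtain
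\begin{align*}
\Big|\ddot\Psi'-\sum_j\zeta_j^2\ddot\Psi_j\Big|
&=\Big|\sum_j\Big(4\zeta_j\dot\zeta_j\dot\Psi_j+2(\dot\zeta_j^2+\zeta_j\ddot\zeta_j)\Psi_j\Big)\Big|\\
&\leq\frac{C_N}{Q}\sum_j\Big(E+\zeta_j\sqrt{\Psi_j}\,|\dot t|\sqrt E\Big)\leq\frac{C_N}{Q}\big(E+\Psi'\dot t^2\big).
\end{align*}
Likewise $|\dot\Psi'-\sum_j\zeta_j^2\dot\Psi_j|\leq C_NQ^{-1}\sqrt{\Psi'E}$. Thus, if $Q$ is large in terms of $N$, then $\Psi'$ is good where $|w|\leq2N\eps$, with constants independent of $N$, $Q$ and $\rho$.

\textit{Step 2: a cut-off.} Choose a smooth $\kappa_0\colon\RR\to[0,1]$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
\[\kappa=\kappa_0\big(|w|/(N\eps)\big),\qquad \Psi_I=\kappa\Psi'+(1-\kappa)\Psi_b .\]
Then (i) holds, whatever the value of $m(v)$. Goodness has to be checked only on the shell $N\eps\leq|w|\leq2N\eps$. In what follows the implied constants are also independent of $N$ and $Q$.

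For large $N$ we have $\Psi_j=\Psi_{b_j}$ on the shell, and all these functions are comparable to $N^2\eps^2$. By~\eqref{E:w} and~\eqref{E:close}, the derivative of $w_{b_j}-w$ is $O(\eps|\dot t|+\eps|\omega|)$. Put $\Phi=\Psi'-\Psi_b=\sum_j\zeta_j^2(\Psi_{b_j}-\Psi_b)$. Using~\eqref{E:zeta}, $Q\geq N$ and $N\eps\leq1$, we find
\[\Phi=O(N\eps^2),\qquad \dot\Phi=O\big(N\eps^2|\dot t|+\eps\sqrt E\big).\]
Lemma~\ref{L:geo} also gives, near $a$,
\[\dot\kappa=O\Big(|\dot t|+\frac{\sqrt E}{N\eps}\Big),\qquad \ddot\kappa=O\Big(\dot t^2+\frac{E}{N^2\eps^2}\Big).\]
It follows that
\[\ddot\Psi_I-\kappa\ddot\Psi'-(1-\kappa)\ddot\Psi_b=2\dot\kappa\dot\Phi+\ddot\kappa\Phi=O(1/N)\big(E+\Psi_I\dot t^2\big),\]
and that $\dot\kappa\Phi=O(\Psi_I|\dot t|+\sqrt{\Psi_IE})$. So $\Psi_I$ is good when $N$ is large.

\textit{Step 3: the zeros.} A zero of $\Psi_I$ with $m(v)\geq Q$ is a zero of $\Psi_b$ or of some $\Psi_j$, so it lies on some $P_{ac}$ with $c\in I$.

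Let $c\in I_j$. If $|w_c|\geq\eps$, then $\Psi_I\leq C\Psi_c$ by (i) and~\eqref{E:close}. Suppose that $|w_c|<\eps$. Then $|w|\leq N\eps$ for large $N$, so $\Psi_I=\Psi'$, and $|z-n_j|=O(|w_c|/\eps)$. We have $\Psi_j\leq C\Psi_c$ by induction. For $l\neq j$, the function $\zeta_l$ vanishes when $z=n_j$, and its derivative in $z$ is $O_\rho(1)$. Hence $\zeta_l^2\Psi_l=O_\rho(\Psi_c)$.

This proves the comparison $\Psi_I\leq C\Psi_c$ with a constant that may depend on $\rho$. The comparison is not used in Steps 1 and 2, so this dependence affects no other constant.
\end{proof}

\begin{rmk}\label{R:const}
As Step 3 shows, the last sentence of Proposition~\ref{P:end} is to be read with one exception: the constant in $\Psi_I\leq C\Psi_c$ is allowed to depend on $\rho$. We use this inequality only after $\rho$ has been fixed. What matters is that $Q$ is independent of $\rho$.
\end{rmk}

\subsection{Tubes which merge at the ends}

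\begin{propo}\label{P:tubes}
There are closed convex sets $Z_{ab}=Z_{ba}$, for $a\neq b$ in $A$, with the following properties.
\begin{itemize}
\item[(i)] $Z_{ab}$ contains $\ell_{ab}$ and lies within bounded distance of it.
\item[(ii)] For each $a$, the sets $Z_{ab}$, $b\neq a$, coincide in some horoball centred at $a$.
\item[(iii)] Every ray to $a$ in the frontier of $Z_{ab}$ is part of a line joining $a$ to another point of $A$.
\end{itemize}
\end{propo}

\begin{proof}
At each $a\in A$, let $\Psi_*=\Psi_{A'}$ and $Q$ be given by Proposition~\ref{P:end}. Since $m$ is proper, we can fix $\rho\geq2$ such that, at every $a$,
\begin{equation}\label{E:rho}
m(v)>Q\quad\text{whenever}\quad q\geq\rho^2-1 .
\end{equation}
From now on all constants may depend on $\rho$. We work in
\[\cN=\{x\mid d(x,P_{ab})<\delta,\ d(x,\ell_{ab})<\rho+1\},\]
with $\delta$ so small that the results of \S\ref{S:end}, for the radius $\rho+2$, apply on $\cN$ and on the rays from $\cN$ to $a$ and to $b$. Coordinates refer to the end $a$.

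\textit{Step 1: the middle of the tube.} Let $f^a=q+\Psi_b$. Let $f^b$ be the function defined in the same way with $a$ and $b$ exchanged. Both are invariant under the translations along $\ell_{ab}$, equal to $q$ on $P_{ab}$, and convex by Lemma~\ref{L:one}. Put
\[f_0=\tfrac12(f^a+f^b),\qquad \Psi_0=f_0-q .\]
Along a ray to $a$ the function $q$ is constant, and the convex functions $f^a$ and $f^b$ tend to $q$. So they are non-increasing there, and at least $q$. Consequently $\partial_t\Psi_0\leq0$ and $\frac12\Psi_b\leq\Psi_0\leq C\Psi_b$. We also get
\begin{equation}\label{E:f0}
\ddot f_0\geq c_2\big(E+\Psi_0\dot t^2\big),\qquad \dot\Psi_0=\dot t\,\partial_t\Psi_0+O_\rho\big(\sqrt{\Psi_0E}\big).
\end{equation}

\textit{Step 2: passing to the ends.} Choose a smooth non-increasing $\chi_0$ which is $1$ on $(-\infty,0]$, positive on $(0,1)$, zero on $[1,\infty)$, and convex near $1$. Put $\chi(t)=\chi_0((t-T)/L)$. Then
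\[-C\sqrt\chi/L\leq\chi'\leq0,\qquad -C\chi/L^2\leq\chi''\leq C/L^2 .\]
On $\cN\cap\{t\geq T\}$ we define
\[f=q+\chi\Psi_0+(1-\chi)\Psi_* .\]
We define $f$ in the same way at the end $b$, and put $f=f_0$ in between. The two end regions are disjoint for large $T$.

Consider a point with $t\geq T$ at which $\Psi_*$ is good and $\Psi_*\leq C\Psi_b$. We have
\[\ddot f=\chi\ddot f_0+(1-\chi)(\ddot q+\ddot\Psi_*)+2\chi'\dot t\,(\dot\Psi_0-\dot\Psi_*)+(\chi''\dot t^2+\chi'\ddot t\,)(\Psi_0-\Psi_*).\]
Put $E'=E+(\chi\Psi_0+\Psi_*)\dot t^2$. Since $\Psi_*\leq2C\Psi_0$, the first two terms add up to at least $c_3E'$ for some $c_3>0$. In the last two terms, the contribution $2\chi'\dot t^2\partial_t\Psi_0$ from~\eqref{E:f0} is non-negative, and every other contribution is at least $-CE'/L$. So we can fix $L$, independently of the large number $T$, such that
\begin{equation}\label{E:f}
\ddot f\geq\tfrac12c_3E'
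\end{equation}
at all such points.

\textit{Step 3: making the tube thin.} Choose $\delta'$ much smaller than $\delta$, such that $\Psi_0$ and, for large $t$, $\Psi_*$ are at most $\frac12$ where $d(\cdot,P_{ab})\leq2\delta'$. We require the same at the end $b$.

Let $e=d(\cdot,P_{ab})^2$ in the middle of $\cN$. At the end $a$, interpolate with a fixed cut-off on $T\leq t\leq T+1$, so that $e=d(\cdot,P_{ab_0})^2$ for $t\geq T+1$. Here $b_0$ depends only on $a$. Do the same at the end $b$. As $e^{-tH}u_be^{tH}\to1$, the difference $e-d(\cdot,P_{ab})^2$ tends to $0$ in the $C^2$-norm on $\cN$ as $T\to\infty$. Choose $\Lambda>\rho^2/\delta'^6$ and put
\[\tilde f=f+\Lambda\max(e-\delta'^2,0)^3,\qquad Z'=\{x\in\cN\mid\tilde f(x)\leq\rho^2\}.\]
On $Z'$ we have $e<2\delta'^2$, and $q\leq\rho^2$ in the coordinates of one of the two ends. So, for small $\delta'$ and large $T$, the set $Z'$ stays a definite distance away from the frontier of $\cN$. It is closed in $M$ and contains $\ell_{ab}$.

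We claim that for large $T$ the function $\tilde f$ is convex around every point where $\tilde f=\rho^2$.

First suppose that $e>\delta'^2/2$ at the point. Then $|w_b|$ is bounded below independently of $T$. If $t\geq T$, Proposition~\ref{P:end} (i) shows that $\Psi_*=\Psi_c$ nearby for some $c$. This function is good and comparable to $\Psi_b$, so~\eqref{E:f} applies. In the middle,~\eqref{E:f0} applies. Either way, the Hessian of $f$ has a positive lower bound independent of $T$. The other summand of $\tilde f$ is $C^2$-close to a convex function, which proves the claim in this case.

Otherwise $\tilde f=f$ nearby. In the middle $f$ is convex. At an end we have $q\geq\rho^2-\frac12$, so~\eqref{E:f} applies by~\eqref{E:rho} and Proposition~\ref{P:end} (ii). This proves the claim.

Thus $Z'$ is locally convex. Its component $Z_{ab}$ containing $\ell_{ab}$ is convex and satisfies (i).

We use the same constants for all pairs. For $t\geq T+L+1$ the formula for $\tilde f$ does not involve $b$, so the set $Z'\cap\{t\geq T+L+1\}$ is independent of $b$. For large $T$, one of its components contains the tails of all the lines $\ell_{ab}$, since they are close to each other and $\tilde f$ is small around them. The intersection of $Z_{ab}$ with this horoball is convex, hence equal to that component. This gives (ii).

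Finally, consider a ray to $a$ in the frontier of $Z_{ab}$. Far along it we have $q+\Psi_*=\tilde f=\rho^2$, where $q$ is constant and $\Psi_*\to0$. So $q=\rho^2$ and $\Psi_*=0$. By~\eqref{E:rho} and Proposition~\ref{P:end} (ii), the ray lies in some $P_{ac}$, which gives (iii).
\end{proof}

\subsection{Convex functions near infinity}

Fix $x_0\in M$, with stabilizer $K$. We identify $\bd M$ with the unit sphere $S$ of $\fp=\fp_{x_0}$, and write $x=e^{r\xi}x_0$ with $r>0$ and $\xi\in S$. The next lemma allows us to prescribe the shape of a large convex sphere up to a bounded error.

\begin{lem}\label{L:sphere}
Let $\gamma\colon S\to\RR$ be continuous. For large $R_0$ there is a locally convex function $F_0$ on $\{r>R_0\}$ with $|F_0-r-\gamma(\xi)|\leq1$.
\end{lem}

\begin{proof}
Fix $\eta\in S$. We first construct a function with a peak in the direction $\eta$.

Let $\psi(\xi)$ be the distance from $\xi$ to the orbit $K\eta$. Normalize Busemann functions to vanish at $x_0$. Kostant's convexity theorems~\cite{kostant} say that for $\Xi\in\fp$, the Iwasawa projection of $Ke^\Xi$ and the orthogonal projection of $\Ad(K)\Xi$ to a maximal abelian subspace are the same set. Hence $\max_{k\in K}\beta_{-k\zeta}(x)=\max_{k\in K}(k\zeta,r\xi)$ for $\zeta\in S$. So for $C>0$ the convex function
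\[\tau(x)=\max_{\zeta\in S}\big(\beta_{-\zeta}(x)-2C\psi(\zeta)\big)=\max_{\zeta\in S}\big((\zeta,r\xi)-2C\psi(\zeta)\big)\]
equals $r-2C\psi(\xi)+o(1)$, uniformly as $r\to\infty$.

Let $\mu_1>\mu_2>\cdots$ be the distinct eigenvalues of $\ad\eta$. Choose a closed ball $O_\eta\subseteq S$ around $\eta$, so small that for $\xi\in O_\eta$ the eigenvalues of $\ad\xi$ form uniformly separated clusters around the $\mu_j$. Let $\Pi_j(\xi)$ be the spectral projection for the first $j$ clusters, and put
\[\phi(\xi)=\sum_j\operatorname{tr}\big((\Pi_j(\xi)-\Pi_j(\eta))^2\big).\]
The continuous function $\psi+\phi\geq0$ on $O_\eta$ vanishes only at $\eta$. Indeed, at a zero $\ad\xi$ and $\ad\eta$ have the same eigenvalues and the same eigenspaces.

We claim that the Hessian of $x\mapsto\phi(\xi)$ decays exponentially in $r$. Use the normal coordinates $V\mapsto e^{r\xi}e^Vx_0=e^{r'\xi'}x_0$ at $x$, where $V\in\fp$ is small. Then
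\[e^{2r'\ad\xi'}=e^{r\ad\xi}\,e^{2\ad V}\,e^{r\ad\xi}.\]
Let $d_j$ be the rank of $\Pi_j$. On $\Lambda^{d_j}\fg$, the operator $e^{r\ad\xi}$ divided by its norm is exponentially close to an orthogonal projection $p$ of rank one. After this normalization, the right side is exponentially $C^2$-close, as a function of $V$, to $pe^{2\ad V}p$. The latter is $p$ times a scalar close to $1$. So the dominant eigenline is exponentially $C^2$-close to a constant. This line is the Pl\"ucker image of the range of $\Pi_j(\xi')$, and the claim follows.

By comparison with Euclidean space, the Hessian of $r+1/r$ is at least $2r^{-3}$ for $r\geq2$. Therefore
\[F_\eta=\tfrac12\big(\tau+r+1/r\big)+\gamma(\eta)-C\phi(\xi)\]
is locally convex where $\xi$ is interior to $O_\eta$ and $r$ is large. Moreover $F_\eta-r$ tends uniformly to $\gamma_\eta(\xi)$, where $\gamma_\eta=\gamma(\eta)-C(\psi+\phi)$.

Choose $C$ so large that $\gamma_\eta\leq\gamma+\frac12$ on $O_\eta$ and $\gamma_\eta<\gamma-1$ on the frontier of $O_\eta$. Finitely many of the open sets $\{\gamma_\eta>\gamma-\frac12\}$ cover $S$. Let $F_0(x)$ be the maximum of the corresponding values $F_\eta(x)$, over those $\eta$ with $\xi\in O_\eta$. For large $r$, no $F_\eta$ attains this maximum near the frontier of its domain. So $F_0$ is locally a maximum of convex functions.
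\end{proof}

For $a\in A$, let $B_a$ be the set of $\eta\in\bd M$ such that $\beta_\eta$ is non-increasing along the rays to $a$. By convexity, it is equivalent that $\beta_\eta$ be bounded above on one such ray. The set $B_a$ is compact and contains $a$. Put $B=\bigcup_{a\in A}B_a$.

\begin{lem}\label{L:triple}
If $a,b,c\in A$ are distinct, then $B_a\cap B_b\cap B_c=\emptyset$.
\end{lem}

\begin{proof}
We use coordinates for $(a,b)$ with $o\in\ell_{ab}$. Let $c=ub$, with leading term $n\in\fg_\lambda$. Suppose that $\eta$ lies in the intersection. Then $\beta_\eta$ is constant on $\ell_{ab}$ and on $\ell_{ac}=u\ell_{ab}$. So the rays from either line to $\eta$ are orthogonal to that line, and they sweep out a flat half-plane~\cite[II.9.3]{bh}.

Hence there are rays $\sigma,\sigma'$ in $M_0$, starting at $o$, such that $e^{tH}\sigma$ and $ue^{tH}\sigma'$ end at $\eta$ for all $t$. The distance between asymptotic rays does not increase. With $u_t=e^{-tH}ue^{tH}$, we get
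\[d\big(\sigma(s),u_t\sigma'(s)\big)\leq d(o,u_to)\qquad(s\geq0).\]
Letting $t\to\infty$ gives $\sigma=\sigma'$. Multiplying by $e^{\lambda t}$ and letting $t\to\infty$ again gives $\|n\|_{\sigma(s)}\leq\|n\|_o$. This contradicts Lemma~\ref{L:sl2} (ii).
\end{proof}

\begin{lem}\label{L:dist}
Put $d_{ab}=d(\cdot,Z_{ab})$.
\begin{itemize}
\item[(i)] If $\Sigma\subseteq S\setminus B$ is compact, then each $d_{ab}-r$ is bounded on $\{\xi\in\Sigma\}$.
\item[(ii)] There are an open neighbourhood $\Omega$ of $B$ in $M\cup\bd M$ and a function $F_1$ on $\Omega\cap M$ which agrees locally with one of the $d_{ab}$. Around each $a\in A$ it agrees with $d_{ab}$ for some $b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x_i\to\eta\in\bd M$, and let $p_i$ be the point of $Z_{ab}$ nearest to $x_i$. For $y\in Z_{ab}$ we have $d(x_i,\cdot)\leq d(x_i,y)$ on the segment $[y,p_i]$. If a subsequence of $(p_i)$ tends to $a$, then $\beta_\eta\leq\beta_\eta(y)$ on the ray from $y$ to $a$, so $\eta\in B_a$. The same holds for $b$. Hence $(p_i)$ is bounded if $\eta\notin B$, which gives (i).

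Now suppose that $\eta$ lies in $B_a$ and in no other $B_c$. We claim that $p_i\to a$. If not, a subsequence tends to a point $p\in Z_{ab}$, and $p$ minimizes $\beta_\eta$ on $Z_{ab}$. Since $\eta\in B_a$, the whole ray from $p$ to $a$ consists of minimizers, so it lies in the frontier of $Z_{ab}$. By Proposition~\ref{P:tubes} (iii), it is part of a line from some $c\in A$ to $a$. By analyticity $\beta_\eta$ is constant on this line. So $\eta\in B_c$, a contradiction.

By the claim and Proposition~\ref{P:tubes} (ii), all the functions $d_{ab}$ with $b\neq a$ coincide in a neighbourhood of such a point $\eta$.

By Lemma~\ref{L:triple}, the compact sets $B_a\cap B_b$ have pairwise disjoint open neighbourhoods $\Omega_{ab}$, such that the closure of $\Omega_{ab}$ misses $B_c$ for $c\neq a,b$. The compact sets $B_a\setminus\bigcup_b\Omega_{ab}$ are pairwise disjoint. Choose pairwise disjoint open neighbourhoods $\Omega_a$ of them, such that the $d_{ab}$ coincide on $\Omega_a\cap M$ and $\Omega_a$ misses $\Omega_{bc}$ for $b,c\neq a$. Put $F_1=d_{ab}$ on $\Omega_{ab}$ and on $\Omega_a$, and let $\Omega$ be the union of these sets.
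\end{proof}

\subsection{The classification}

We now drop Hypothesis~\ref{H:A} and prove the main result.

\begin{thm}\label{T:main}
Let $A\subseteq\bd M$ be a set of at least three pairwise antipodal points.
\begin{itemize}
\item[(i)] If $A$ is the ideal boundary of a closed convex set, then (H) and (L) hold.
\item[(ii)] If $A$ is finite and (H), (L) and (C) hold, then $A$ is the ideal boundary of a closed convex set.
\item[(iii)] If $A$ is finite and consists of regular points, and the restricted root system has no component of type $A_{2k}$, then (H) and (L) are necessary and sufficient.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is Lemma~\ref{L:hol} and Proposition~\ref{P:L}. Part (iii) follows from (i), (ii) and Lemma~\ref{L:sl2} (iii). It remains to prove (ii).

Let $\Omega$ and $F_1$ be as in Lemma~\ref{L:dist}. Since $B$ is compact, there are a continuous function $\nu\colon S\to[0,1]$ vanishing on $B$ and a number $R_0$ such that $\Omega$ contains $\{r>R_0,\ \nu(\xi)\leq\frac45\}$. By Lemma~\ref{L:dist} (i), there is $C\geq1$ with $|F_1-r|\leq C$ where $r>R_0$ and $\frac15\leq\nu(\xi)\leq\frac45$.

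Apply Lemma~\ref{L:sphere} to $\gamma=8C(\nu-\frac12)$, increasing $R_0$ if necessary. We have $F_0\leq F_1$ where $\frac15\leq\nu\leq\frac14$, and $F_0\geq F_1$ where $\frac34\leq\nu\leq\frac45$. Hence
\[F=\begin{cases}F_1&\text{where }\nu(\xi)<\frac14,\\ \max(F_0,F_1)&\text{where }\frac15<\nu(\xi)<\frac45,\\ F_0&\text{where }\nu(\xi)>\frac34\end{cases}\]
is a well-defined locally convex function on $\{r>R_0\}$.

On $\{r\geq R_0+1\}$, the function $F$ is bounded along the rays from $x_0$ to the points of $A$. Choose $R$ larger than these bounds and than the maximum of $F$ on $\{R_0+1\leq r\leq R_0+2\}$. The set
\[\{r\leq R_0+1\}\cup\{r\geq R_0+1,\ F\leq R\}\]
is closed and locally convex. Its component $Y$ containing $x_0$ is therefore convex. It contains the rays to the points of $A$, so $A\subseteq\bd Y$.

On the other hand, $F-\min_{a\neq b}d_{ab}$ is bounded below. So $Y$ lies within bounded distance of the union of the lines $\ell_{ab}$, and $\bd Y=A$.
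\end{proof}

For split and complex groups, condition (L) can be read off directly.

\begin{cor}\label{C:split}
Suppose that $\fg$ is split or complex, with no simple factor of type $A_{2k}$. Let $A$ be a finite set of at least three pairwise antipodal regular points. Then $A$ bounds a closed convex set if and only if (H) holds and, for all distinct $a,b,c=ub$ in $A$, the simple roots take equal values on $H$ and $u$ is regular unipotent.
\end{cor}

\begin{proof}
If the last two conditions hold, then $n$ has a non-zero component in each simple root space. So it belongs to a principal $\fsl_2$-triple with semisimple element $2H/\lambda$.

Conversely, assume (L) and put $h=2H/\lambda$. The centralizer of the triple in $\fg$ is a subspace of the Cartan subalgebra $\fg_0$, complex if $\fg$ is. It is compact by Lemma~\ref{L:sl2} (iii), hence zero. So $\ad n\colon\fg_0\to\fg_\lambda$ is bijective, and the number of roots with value $2$ on $h$ equals the rank.

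As in the proof of that lemma, a root with value greater than $2$ is a sum of two positive roots. So the simple roots have value $1$ or $2$. The roots of value $2$ thus correspond to the vertices of value $2$ and to the edges between vertices of value $1$. A non-empty forest has fewer edges than vertices, so no simple root has value $1$. Bijectivity now shows that $n$ has a non-zero component in each simple root space, i.e.\ that $u$ is regular.
\end{proof}

\begin{exmp}\label{E:SL}
Let $M=\SL_d(\RR)/\SO_d$, and let the weights be proportional to $(d-1,d-3,\dots,1-d)$. A point of $M$ is a Euclidean norm of covolume one. It determines unit Pl\"ucker vectors $a^{(i)}$ for the flag $a$, up to sign. These are unchanged by $U$, and moving towards $a$ multiplies them by $s^{i(d-i)}$ for some $s>0$. So a class of strongly asymptotic lines at $a$ is a choice of the $a^{(i)}$ up to such changes.

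The classes chosen at $a$ and at $b$ contain a common line if and only if, after such changes, there is a unimodular basis with $a^{(i)}=e_1\wedge\dots\wedge e_i$ and $b^{(d-i)}=e_{i+1}\wedge\dots\wedge e_d$. This means that $|a^{(i)}\wedge b^{(d-i)}|=s_{ab}^{\,i(d-i)}$ for some $s_{ab}>0$, which is the form of (H) given in the introduction.
\end{exmp}

\begin{exmp}\label{E:product}
Let $M$ be a product of two rank one spaces, and let $A$ consist of three pairwise antipodal regular points. In each factor, choose pairwise tangent horoballs centred at the three ideal points. The lines through the points of tangency satisfy (H), whatever the slope of $A$.

In $\HH^2\times\HH^2$, if the slope is not $1$, then each leading term lies in a single factor, and (L) fails. So no closed convex set has ideal boundary $A$.

In $\HH^2_\RR\times\HH^2_\CC$, take a triple in the second factor which bounds neither a complex line nor a totally real plane. Choose the slope for which the two simple roots agree on $H$. Then (L) holds, and $A$ bounds a convex set, although it does not lie in the boundary of a totally geodesic rank one subspace.
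\end{exmp}

\begin{rmk}
If the restricted root system is $A_2$, then (H) and (L) still suffice for three points. Such points have self-opposite type, so both simple roots take the same value on $H$. If some leading term lies in the highest root space, then $c=e^nb$, and $A$ bounds an ideal triangle in a totally geodesic hyperbolic plane. Otherwise each leading term has non-zero components in both simple root spaces, since $H$ is not proportional to a simple coroot. Then (C) holds, and Theorem~\ref{T:main} (ii) applies.
\end{rmk}

\end{document}
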